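\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\Ntr}{N^{(1)}}

\begin{document}

\title[Zsigmondy Sets without Canonical Heights]
{Dynamical Zsigmondy Sets and Vojta's Conjecture without Canonical Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polarized endomorphism of a variety of Picard number one,
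and let $D$ be an ample effective divisor. Assuming a degree
inequality and Vojta's conjecture, Silverman proved that the points of
an $f$-orbit having no primitive prime divisor relative to $D$ are not
Zariski dense. We prove this from a single height inequality that
compares a point with its image: at each step along the orbit, the
lower bound in Vojta's conjecture gains more than the total weight of
the primes just met. Canonical heights and asymptotic estimates are
not needed, and the proof applies unchanged to non-polarized maps on
varieties of any Picard number.
\end{abstract}

\maketitle

\section*{Introduction}

Given a sequence of integers $(a_n)_{n\ge0}$, one calls a prime factor
of $a_n$ \emph{primitive} if it is not a factor of any earlier nonzero
term. The indices at which no primitive prime appears form the
\emph{Zsigmondy set} of the sequence. This note gives a short proof of
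a theorem of Silverman~\cite{Sil} on the Zsigmondy sets that arise
from iterating a morphism. We begin with the case of projective space
over~$\QQ$, where the argument needs no machinery. Points of
$\PP^N(\QQ)$ are written with coprime integer coordinates, and $\|Q\|$
is the largest absolute value of a coordinate of~$Q$.

\begin{theorem}[{Silverman \cite[Theorem~1]{Sil}}]
\label{thm:Q}
Let $f$ be an endomorphism of $\PP^N_\QQ$ of degree $d\ge3$, and let
$F$ be a form with integer coefficients, of degree
$e>\frac{d-1}{d-2}(N+1)$, that cuts out a reduced normal crossings
divisor. Suppose that Vojta's conjecture with truncated counting
function holds for this divisor. Then for each $P\in\PP^N(\QQ)$, the
points $f^n(P)$ with $n$ in the Zsigmondy set of
$a_n=F\bigl(f^n(P)\bigr)$ are not Zariski dense.
\end{theorem}

\begin{proof}
We may suppose that the orbit of $P$ is infinite. The bound on $e$
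lets us choose $c<e-N-1$ with $dc>c+e$. Since $\|f(Q)\|\gg\|Q\|^d$ and
$|F(Q)|\ll\|Q\|^e$, all but finitely many $Q\in\PP^N(\QQ)$ satisfy
\[
  \|f(Q)\|^c\ge 2\max\{1,|F(Q)|\}\cdot\|Q\|^c .
\]
So from some point on, the ratio
\[
  \|f^n(P)\|^c\Big/\prod_{m<n}\max\{1,|a_m|\}
\]
at least doubles at every step. By Vojta's conjecture there is a
proper closed set $Y\supset\{F=0\}$ such that the product of the
primes dividing $a_n$ is $\gg\|f^n(P)\|^c$ whenever $f^n(P)\notin Y$.
For large such $n$ this product exceeds the denominator of the ratio,
so one of its primes is primitive.
\end{proof}

The general theorem concerns a smooth projective variety $X$, with
canonical divisor $\kappa_X$, over a number field or a one-dimensional
function field $K$ of characteristic~$0$. The form $F$ becomes a
divisor $D$, and $\Zcal(P,D)$ denotes the Zsigmondy set of the orbit
of $P$ relative to~$D$. Definitions are recalled in
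Sections~\ref{sec:primes}--\ref{sec:polarized}.

\begin{theorem}[{Silverman \cite[Theorem~12]{Sil}}]
\label{thm:Sil}
Let $(X,f,H)$ be a polarized dynamical system of degree $d$ over $K$,
where $\NS(X)$ has rank one, and let $D$ be an ample effective
divisor. Suppose that for some $j\ge0$ the divisor
$\Delta=\bigl((f^j)^*D\bigr)^\red$ has normal crossings and satisfies
\begin{equation}
  \label{eq:degree}
  \frac{\deg\Delta}{d^j}>\frac{\deg D}{d-1}+\frac{\deg(-\kappa_X)}{d^j}.
\end{equation}
Assume Vojta's conjecture
\textup{(}Conjecture~\textup{\ref{conj:Vojta}}\textup{)} for
$(X,\Delta)$, and let $Y\subsetneq X$ be an exceptional set for a
sufficiently small~$\e$. Then for every $P\in X(K)$ with
$\hat h_{f,H}(P)>0$, we have
\[
  f^n(P)\in f^j(Y)
  \quad\text{for all but finitely many $n\in\Zcal(P,D)$.}
\]
The proper closed set $f^j(Y)$ is independent of $P$.
\end{theorem}

\begin{remark}
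\label{rem:shift}
The statement in~\cite{Sil} does not distinguish between $Y$ and
$f^j(Y)$, although the proof there, like ours, applies Vojta's
inequality at the point $f^{n-j}(P)$. Since $Y\cup f^j(Y)$ is again an
exceptional set, Theorem~\ref{thm:Sil} gives the statement as printed
for that choice of exceptional set. Section~\ref{sec:shift} shows
that, granting Vojta's conjecture, an arbitrary choice will not do.
When $j=0$, which is \cite[Theorem~2]{Sil}, there is no difference.
\end{remark}

Our proof rests on the observation that, with $M=\kappa_X+\Delta$,
inequality~\eqref{eq:degree} says exactly that
\[
  f^*M-M-(f^j)^*D\quad\text{is ample.}
\]
Up to an $\e$, the height $h_M$ is Vojta's lower bound for the total
weight of the primes that divide a given term. An ample height is
bounded below, so this lower bound increases at each step by at least
the weight of the current term. It therefore stays ahead of all
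earlier terms combined, and we never need to know how large either
quantity is. We carry this out in Section~\ref{sec:main}, for any
surjective endomorphism satisfying the ampleness condition.

\section{Earlier Work on Primitive Divisors}
\label{sec:history}

The subject goes back to Bang~\cite{Bang} and Zsigmondy~\cite{Zs}, who
treated the sequences $u^n-v^n$. For orbits on $\PP^1$, Ingram and
Silverman~\cite{IS} obtained unconditional results when the target
point is periodic. Gratton, Nguyen, and Tucker~\cite{GNT} handled
wandering targets using the $abc$ conjecture, and
Granville~\cite{Gr} gave an elementary account for polynomials
over~$\ZZ$. Both of these arguments use the growth rate $d^n$ of
heights, together with a bound, special to dimension one, for the
primes common to two terms.

In higher dimension, Silverman~\cite{Sil} estimates the $n$th term and
the earlier terms separately. He converts $h_M$ and $h_D$ into
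multiples of $h_H$ by the comparison theorem for algebraically
equivalent divisors, replaces $h_H$ by the canonical height
of~\cite{CS}, sums a geometric series, and shows that a main term of
order $d^n$ dominates an accumulated error of order~$n$.
Matsuzawa~\cite[Theorem~1.11]{Mat} built on that proof to treat
surjective endomorphisms over number fields under different
hypotheses. These concern the arithmetic degree of the point, the
ramification of the iterates over $D$, and the intersections
$D\cap f^{-i}(D)$. His argument also uses heights attached to
subschemes and Vojta's conjecture on blowups of~$X$.

From~\cite{Sil} we keep the idea of playing Vojta's inequality against
the elementary bound~\eqref{eq:old} below, as well as the pullback by
$f^j$, which comes from~\cite{GNT}. Our contribution is the one-step
inequality~\eqref{eq:step}, which replaces all four of the steps just
listed. It has two familiar antecedents. Controlling the product of
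all earlier terms by a one-step recursion is the classical device
behind the identity $F_0\cdots F_{n-1}=F_n-2$ for Fermat numbers; see
\cite[\S\S1--2]{Gr}. And ampleness of $f^*L-L$ serves as a substitute
for a polarization in Fakhruddin's work on periodic points~\cite{Fak}.

\section{Prime Divisors of Points and Zsigmondy Sets}
\label{sec:primes}

The following notation is used from here on.
\begin{itemize}
\item[$K$] a number field, or the function field of a curve over a
  field $k$ of characteristic~$0$.
\item[$X$] a smooth projective variety over $K$.
\item[$f$] a surjective $K$-morphism $X\to X$. We write $P_n=f^n(P)$.
\item[$D$] an ample effective divisor on $X$, with support $|D|$.
\item[$R$] the ring of $S$-integers of $K$, where $S$ is a nonempty
  finite set of places that contains the archimedean ones.
\item[$X_R$] a smooth proper model of $X$ over $R$.
\item[$w_\gp$] the weight of a nonzero prime $\gp$ of $R$, namely
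  $\log\#(R/\gp)$ for number fields and $[R/\gp:k]$ for function
  fields.
\end{itemize}

Let $E$ be an effective divisor and let $Q\in X(K)$. We write
$\gp\mid(Q\cdot E)$ when the reduction of $Q$ modulo $\gp$ lies on the
closure of $|E|$ in~$X_R$. This happens for finitely many $\gp$ if
$Q\notin|E|$, and for all $\gp$ otherwise. The \emph{truncated
counting function} is
\[
  \Ntr(E,Q)=\sum_{\gp\mid(Q\cdot E)}w_\gp\qquad\text{for $Q\notin|E|$,}
\]
and we set $\Ntr(E,Q)=0$ for $Q\in|E|$.

\begin{definition}
A prime $\gp\mid(P_n\cdot D)$ is a \emph{primitive divisor} of $P_n$
if $\gp\nmid(P_m\cdot D)$ for every $m<n$ with $P_m\notin|D|$. The
\emph{Zsigmondy set} $\Zcal(P,D)$ consists of the $n\ge0$ for which no
such prime exists.
\end{definition}

Points on $|D|$ thus play the role of the zero terms of an integer
sequence. Since $R$ has infinitely many primes, $n\in\Zcal(P,D)$
implies $P_n\notin|D|$. It also implies that each prime counted at
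time $n$ was counted earlier, so
\begin{equation}
  \label{eq:old}
  \Ntr(D,P_n)\le\sum_{m<n}\Ntr(D,P_m)
  \qquad\text{for $n\in\Zcal(P,D)$.}
\end{equation}

Now let $\Delta=\bigl((f^j)^*D\bigr)^\red$, the reduced divisor with
support $f^{-j}(|D|)$. Away from finitely many primes, $f^j$ extends
to $X_R$, and by continuity it maps the closure of $|\Delta|$ into the
closure of~$|D|$. Apart from those primes, $\gp\mid(Q\cdot\Delta)$
therefore implies $\gp\mid\bigl(f^j(Q)\cdot D\bigr)$. Hence
\begin{equation}
  \label{eq:pullback}
  \Ntr(\Delta,Q)\le\Ntr\bigl(D,f^j(Q)\bigr)+O(1)
  \qquad\text{for $Q\in X(K)$.}
\end{equation}
Everything that follows is valid for each choice of $R$ and $X_R$, so
we have no need to compare models.

\section{Heights and Vojta's Inequality}
\label{sec:heights}

For a divisor $E$, possibly with real coefficients, let
$h_E:X(K)\to\RR$ be a Weil height relative to~$K$. We need only three
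basic properties; see \cite[Part~B]{HS} or
\cite[Chapters~4, 10, and~11]{Lang}.
\begin{itemize}
\item[(H1)] Up to bounded functions, $h_E$ is linear in $E$, and
  $h_{f^*E}=h_E\circ f$.
\item[(H2)] If $E$ is ample, then $h_E$ is bounded below.
\item[(H3)] $\Ntr(D,Q)\le h_D(Q)+O(1)$ for all $Q\in X(K)$.
\end{itemize}
For $Q\in|D|$, property (H3) is a case of (H2). For $Q\notin|D|$ it is
read off from the local decomposition
\[
  h_D(Q)=\sum_\gp n_\gp w_\gp+\sum_{v\in S}\lambda_{D,v}(Q)+O(1).
\]
Here the intersection multiplicity $n_\gp$ is a nonnegative integer
that is positive when $\gp\mid(Q\cdot D)$, and each local height
$\lambda_{D,v}$ is bounded below because $D$ is effective.

We also use the standard facts that ampleness depends only on the
numerical class of a divisor, and that it is an open condition: if $A$
is ample and $E$ is arbitrary, then $A-\e E$ is ample for all small
$\e>0$ \cite[\S1.3]{Laz}.

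\begin{conjecture}[{Vojta \cite[Conjecture~22.5]{Voj}}]
\label{conj:Vojta}
Let $\Delta$ be a reduced normal crossings divisor on $X$, let $H$ be
ample, and let $\e>0$. There is a proper closed set $Y\subsetneq X$,
called an \emph{exceptional set}, such that
\begin{equation}
  \label{eq:Vojta}
  h_{\kappa_X+\Delta}(Q)-\e h_H(Q)\le\Ntr(\Delta,Q)+O(1)
\end{equation}
for all $Q\in X(K)$ outside $Y\cup|\Delta|$.
\end{conjecture}

The formulation in \cite[Conjecture~8]{Sil} implies this one with the
same~$Y$, since its finitely many exceptions can be absorbed into the
$O(1)$. Allowing $H$ to have real coefficients changes nothing,
because any ample height is at most a constant multiple of any other,
plus $O(1)$.

\section{Polarized Systems and an Ampleness Condition}
\label{sec:polarized}

One calls $(X,f,H)$ a \emph{polarized dynamical system of degree
$d>1$} when $H$ is an ample real divisor and $f^*H\sim dH$. Such an
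$f$ contracts no curve, so it is automatically surjective. The number
$\hat h_{f,H}(P)$ in Theorem~\ref{thm:Sil} is by definition the limit
of $d^{-n}h_H(P_n)$. If $\NS(X)$ has rank one, then $\deg$ denotes an
isomorphism $\NS(X)\otimes\RR\to\RR$ with $\deg H>0$. These notions
are needed only to translate the hypotheses of Theorem~\ref{thm:Sil}.

\begin{lemma}
\label{lem:translate}
In the setting of Theorem~\textup{\ref{thm:Sil}}, put
$M=\kappa_X+\Delta$. Then the divisor $A=f^*M-M-(f^j)^*D$ is ample,
and $h_H(P_n)\to\infty$.
\end{lemma}

\begin{proof}
Every divisor is numerically a multiple of $H$, so $f^*$ multiplies
degrees by $d$, and
\[
  \deg A=(d-1)\deg(\kappa_X+\Delta)-d^j\deg D.
\]
Clearing denominators in~\eqref{eq:degree} gives $\deg A>0$. Thus $A$
is numerically a positive multiple of $H$, hence ample. The second
assertion holds because $d^{-n}h_H(P_n)$ is assumed to have a positive
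limit.
\end{proof}

\section{Primitive Divisors in Orbits}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $f:X\to X$ be a surjective morphism, let $D$ be an ample effective
divisor, let $H$ be any ample divisor, and let $j\ge0$. Put
$\Delta=\bigl((f^j)^*D\bigr)^\red$ and $M=\kappa_X+\Delta$. Suppose
that\textup{:}
\begin{itemize}
\item The divisor $A=f^*M-M-(f^j)^*D$ is ample.
\item The divisor $\Delta$ has normal crossings, and
  Conjecture~\textup{\ref{conj:Vojta}} holds for $(X,\Delta)$.
\end{itemize}
Choose $\e>0$ so that $A-\e f^*H$ is ample, and let $Y$ be an
exceptional set for $\Delta$, $H$, and~$\e$. If $P\in X(K)$ satisfies
$h_H(P_n)\to\infty$, then
\[
  P_{n-j}\in Y\quad\text{for all but finitely many $n\in\Zcal(P,D)$.}
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:Sil} follows at once from Lemma~\ref{lem:translate}
and Theorem~\ref{thm:main}. Indeed, $P_{n-j}\in Y$ gives
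$P_n\in f^j(Y)$, the set $f^j(Y)$ is closed of dimension less than
$\dim X$, and $\e$ and $Y$ were chosen without reference to~$P$.
\end{remark}

\begin{remark}
Silverman asks in \cite[Remark~15]{Sil} what can be said when the
Picard number exceeds one or the map is not polarized.
Theorem~\ref{thm:main} gives one answer, and \cite{Mat} gives another.
For instance, let $f=\varphi_1\times\varphi_2$ act on
$\PP^1\times\PP^1$, where the $\varphi_i$ have distinct degrees
$d_i\ge3$. This map has no polarization. If $D$ is a smooth curve of
bidegree $(e_1,e_2)$ with $e_i\ge5$, and $j=0$, then the two degrees
of $A$ are $(d_i-1)(e_i-2)-e_i\ge e_i-4>0$, so $A$ is ample.
\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $g=h_M-\e h_H$ be the left side of Vojta's
inequality~\eqref{eq:Vojta}. By (H1), the function
\[
  g\circ f-g-h_D\circ f^j-\e h_H
\]
is a height for the ample divisor $A-\e f^*H$. So (H2) and (H3) give a
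constant $C$ such that for all $Q\in X(K)$,
\begin{equation}
  \label{eq:step}
  g\bigl(f(Q)\bigr)-g(Q)-\Ntr\bigl(D,f^j(Q)\bigr)\ge\e h_H(Q)-C.
\end{equation}
For $n\ge j$, set
\[
  u_n=g(P_{n-j})-\sum_{m<n}\Ntr(D,P_m).
\]
At $Q=P_{n-j}$, the left side of~\eqref{eq:step} is $u_{n+1}-u_n$, and
the right side tends to infinity with~$n$. Hence $u_n\to\infty$.

Now suppose that $n\in\Zcal(P,D)$, that $n\ge j$, and that
$P_{n-j}\notin Y$. Then $P_{n-j}\notin|\Delta|$, because
$P_n\notin|D|$. Applying \eqref{eq:Vojta}, \eqref{eq:pullback},
and~\eqref{eq:old} in turn, we get
\begin{align*}
  g(P_{n-j})&\le\Ntr(\Delta,P_{n-j})+O(1)\\
  &\le\Ntr(D,P_n)+O(1)
  \le\sum_{m<n}\Ntr(D,P_m)+O(1),
\end{align*}
with constants independent of~$n$. Thus $u_n$ is bounded above on the
set of such~$n$. Since $u_n\to\infty$, that set is finite.
\end{proof}

\section{The Position of the Exceptional Set}
\label{sec:shift}

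We close with the example promised in Remark~\ref{rem:shift}. It plays
no part in the proof. It shows that if Vojta's conjecture is true,
then $f^j(Y)$ cannot be replaced in Theorem~\ref{thm:Sil} by an
arbitrary exceptional set~$Y$.

\begin{example}
On $\PP^2_\QQ$, with its standard model over $\ZZ$, take
$D=H=\{z=0\}$, $j=1$, and
\[
  f\bigl([x,y,z]\bigr)=\bigl[\,y^5+yz^4,\;x^5,\;(z-x)^5+y^5+yz^4\,\bigr].
\]
This is a morphism of degree~$5$. The quintic $\Delta=f^*D$ is smooth
because $y^5+yz^4$ has no repeated factor, and
condition~\eqref{eq:degree} reads $1>\frac14+\frac35$. One computes
\[
  f^2\bigl([0,t,1]\bigr)=\bigl[0,(t^5+t)^5,1\bigr].
\]
So for $P=[0,1,1]$, the points $P_n$ with $n$ even are distinct points
of the line $\ell=\{x=0\}$, and no prime divides $(P_n\cdot D)$ for
these~$n$. Thus $\hat h_{f,H}(P)>0$, and $\Zcal(P,D)$ contains every
even~$n$.

On $\ell$, the curve $\Delta$ is cut out by $y^5+yz^4+z^5$, which has
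five distinct roots. Conjecture~\ref{conj:Vojta} for $\PP^1$ and these
five points gives
\[
  \Ntr(\Delta,Q)\ge(3-\e)h_H(Q)-O(1)
  \qquad\text{for $Q\in\ell(\QQ)$ outside $|\Delta|$,}
\]
whereas inequality~\eqref{eq:Vojta} for $(\PP^2,\Delta)$ asks only for
the coefficient $2-\e$. So if $Y$ is an exceptional set for
$(\PP^2,\Delta)$, then the closure of $Y\smallsetminus\ell$ is one as
well. This closure meets $\ell$ in a finite set, and it therefore
omits infinitely many of the points $P_n$ with $n\in\Zcal(P,D)$.
\end{example}

\end{document}
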